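\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cf}{\chi_{\mathrm{cf}}}
\newcommand{\mn}{\medskip\noindent}

\begin{document}

\title{Conflict-Free Coloring of Circle Graphs and String Graphs:\\ Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A vertex coloring of a graph is conflict-free (a CF-coloring) if every non-isolated vertex sees some color exactly once among its neighbors. Keller, Rok and Smorodinsky bounded the number of colors needed for several classes of $n$-vertex string graphs. We give short, self-contained proofs of three of their theorems, and sharpen two of them.

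(i) For circle graphs, the worst-case number of colors is $\Theta(\log n)$. Our proof of the upper bound uses no planarity. It rests on a single auxiliary graph, which joins the owners of consecutive endpoints.

(ii) The same scheme gives the tight bound $\Theta(\log n)$ for grounded L-shapes. The original upper bound was $O(\log^3 n)$, later reduced to $O(\log^2 n)$ by Ackerman, Keszegh and P\'alv\"olgyi.

(iii) Every string graph $G$ has a CF-coloring with $O(\chi(G)\log n)$ colors, instead of $O(\chi(G)^2\log n)$. This is best possible for chromatic numbers up to $n^{1/2-\epsilon}$.
\end{abstract}

\section{Introduction}

\subsection{Background}

\paragraph{Conflict-free coloring of hypergraphs and graphs.}
\begin{definition}
A vertex coloring of a hypergraph $H$ is a \emph{$k$-CF-coloring} if in every non-empty hyperedge some color occurs at least once and at most $k$ times. For $k=1$ it is called a \emph{CF-coloring}, and $\cf(H)$ is the least number of colors in a CF-coloring. For a graph $G$, these notions refer to the hypergraph of the open neighborhoods $N(v)$, $v\in V(G)$.
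\end{definition}

The subject began with the work of Even, Lotker, Ron and Smorodinsky~\cite{ELRS} on frequency assignment. An $n$-vertex graph satisfies $\cf(G)=O(\sqrt n)$, and this order is attained even by bipartite graphs~\cite{Che09,PT09}.

\paragraph{Circle graphs.}
Circle graphs are the intersection graphs of chords of a circle. Cutting the circle open turns the chords into intervals on a line, which may be taken to have distinct endpoints. Two intervals are then adjacent when they \emph{overlap}, that is, when each contains exactly one endpoint of the other.

Keller, Rok and Smorodinsky~\cite[Theorem~1.2]{KRS} proved that the largest value of $\cf$ on circle graphs with at most $n$ vertices is $\Theta(\log n)$. For the upper bound they split the graph into distance layers and convert the intervals of two consecutive layers into L-shapes. They then define three auxiliary graphs. Two are shown to be planar by the Hanani--Tutte theorem, and the degrees in the third are bounded by a case analysis. We know of no other proof.

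\paragraph{Other string graphs.}
String graphs are the intersection graphs of curves in the plane. Between them and circle graphs lie the intersection graphs of \emph{grounded L-shapes}, which are L-shaped curves hanging from a common horizontal line. For this class the bound $O(\log^3 n)$ is obtained in~\cite[Theorem~1.3]{KRS} by divide and conquer, with six intermediate colorings. Ackerman, Keszegh and P\'alv\"olgyi~\cite{AKP} simplified and strengthened one lemma of that proof and reached $O(\log^2 n)$, the best previous bound known to us. For all string graphs, \cite[Theorem~1.5]{KRS} gives $\cf(G)=O(\chi(G)^2\log n)$, by way of a general theorem on intersection patterns.

\subsection{Our results}

\subsubsection{Circle graphs and grounded L-shapes}

Our main purpose is a short proof of the theorem of~\cite{KRS} on circle graphs, in the following explicit form.

\begin{theorem}\label{thm:circle}
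Every circle graph $G$ on $n$ vertices satisfies $\cf(G)\le 15\ln n+4$. For every $n\ge3$, some circle graph $G$ on at most $n$ vertices satisfies $\cf(G)>\log_2(n/3)$.
\end{theorem}

We keep the distance layers of~\cite{KRS}, which Gy\'arf\'as~\cite{Gy85} had used for proper colorings, and the standard removal of independent sets~\cite{ELRS,HS05}. The simplification is in the step that connects these two tools. No interval contains an interval of the preceding layer, so its neighbors in that layer are exactly the owners of the endpoints that it covers. It is therefore enough to join the owners of consecutive endpoints. This replaces the L-shapes, the three graphs, the planarity argument and the case analysis.

Distance layers also apply directly to grounded L-shapes. This removes the recursion and the intermediate colorings, and closes the gap left in~\cite{AKP,KRS}.

\begin{theorem}\label{thm:L}
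The intersection graph $G$ of $n$ grounded L-shapes satisfies $\cf(G)\le 51\ln n+4$. The order $\log n$ is best possible.
\end{theorem}

\subsubsection{String graphs with a given chromatic number}

\begin{theorem}\label{thm:string}
Every $t$-colorable string graph $G$ on $n$ vertices satisfies $\cf(G)\le 13t\ln n+t$.
\end{theorem}

A factor of $t$ is saved by making one color class a maximal independent set. For fixed $\epsilon>0$ and $2\le t\le n^{1/2-\epsilon}$ the order $t\log n$ is best possible (Proposition~\ref{prop:tight}).

Table~\ref{tab} compares the bounds. We do not treat the results of~\cite{KRS} on $k$-CF-coloring of frames, of general L-shapes and of arbitrary hypergraphs.

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\hline
Class & Earlier upper bound & Worst case & Proof\\
\hline
Circle graphs & $O(\log n)$ \cite{KRS} & $\Theta(\log n)$ & Sec.~\ref{sec:circle}\\
Grounded L-shapes & $O(\log^2 n)$ \cite{AKP} & $\Theta(\log n)$ & Sec.~\ref{sec:L}\\
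$t$-colorable string graphs & $O(t^2\log n)$ \cite{KRS} & $\Theta(t\log n)$ & Sec.~\ref{sec:string}\\
\hline
\end{tabular}
\caption{Bounds on $\cf$. The lower bound in the last row is for $2\le t\le n^{1/2-\epsilon}$.}\label{tab}
\end{table}

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} contains the standard tools, with proofs. Theorems~\ref{thm:circle} and~\ref{thm:L} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:string} in Section~\ref{sec:string}. Section~\ref{sec:disc} comments on the limits of the method.

\section{Preliminaries}\label{sec:prelim}

For disjoint vertex sets $A,B$ of a graph, let $H(A,B)$ be the hypergraph on $A$ with hyperedges $N(v)\cap A$, $v\in B$.

\begin{definition}
A hypergraph is \emph{$c$-sparse} if for every set $K$ of its vertices there is a graph $G_K$ on $K$, with at most $c|K|$ edges, such that every hyperedge having two or more vertices in $K$ contains an edge of $G_K$.
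\end{definition}

\mn\textbf{From sparsity to CF-coloring.} The first lemma is the usual coloring scheme of~\cite{ELRS,HS05}.

\begin{lemma}\label{lem:peel}
A $c$-sparse hypergraph $H$ on at most $n$ vertices has $\cf(H)\le(2c+1)\ln n+1$.
\end{lemma}

\begin{proof}
In round $j=1,2,\dots$, let $K$ be the set of uncolored vertices, and give color $j$ to an independent set of $G_K$ of size at least $|K|/(2c+1)$. Such a set exists by Tur\'an's theorem. (Repeatedly select a vertex of minimum degree and delete it with its neighbors. The Caro--Wei sum $\sum_v 1/(\deg v+1)$ is initially at least $|K|/(2c+1)$ by convexity, and drops by at most $1$ per step.)

At most $ne^{-j/(2c+1)}$ vertices survive $j$ rounds, which gives the bound on the number of colors. Let $j$ be the largest color in a hyperedge. In round $j$, all its vertices in $K$ belonged to an independent set of $G_K$. So it had only one vertex in $K$, and $j$ occurs in it exactly once.
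\end{proof}

\mn\textbf{Distance layers.} In a connected graph with a root $R$, let $S_i$ be the set of vertices at distance $i$ from $R$. The use of three palettes below is taken from~\cite{KRS}.

\begin{lemma}\label{lem:layers}
If $G$ is a connected rooted graph on at most $n$ vertices and $H(S_{i-1},S_i)$ is $c$-sparse for every $i\ge1$, then $\cf(G)\le(6c+3)\ln n+4$.
\end{lemma}

\begin{proof}
Take three disjoint palettes, and color each $H(S_{i-1},S_i)$ by Lemma~\ref{lem:peel}, using palette number $i \bmod 3$. For $i\ge1$, a vertex of $S_i$ has a neighbor in $S_{i-1}$, so it sees some color exactly once there. Its other neighbors lie in $S_i\cup S_{i+1}$ and use other palettes. Finally, recolor one neighbor of $R$, if there is any, with a new color. All vertices adjacent to it, including $R$, see that color exactly once, and the other neighborhoods do not change.
\end{proof}

\mn\textbf{Contracting strings.} The last lemma is needed only in Section~\ref{sec:string}. It is a well-known planarity argument; compare \cite[Lemma~2.6]{KRS} and~\cite{AKP}.

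\begin{lemma}\label{lem:planar}
If $A$ and $B$ are disjoint independent sets of a string graph, then $H(A,B)$ is $3$-sparse.
\end{lemma}

\begin{proof}
Mark a common point of each intersecting pair of strings, and replace each string by a close polygonal approximation through its marked points. The intersection graph is unchanged, and the strings are now connected subgraphs of a finite plane graph $\Gamma$.

Let $K\subseteq A$. In each string of $B$ that meets two or more members of $K$, take a shortest path connecting two different members of $K$, and join those two in $G_K$. These paths are pairwise disjoint, and by minimality their inner vertices avoid the members of $K$. The members of $K$ are disjoint and connected, so $G_K$ is a minor of $\Gamma$. It is thus planar and has at most $3|K|$ edges.
\end{proof}

\section{CF-coloring of circle graphs and grounded L-shapes}\label{sec:main}

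Different components of a graph can share their colors. In both upper bounds of this section we therefore assume that the graph is connected.

\subsection{CF-coloring of circle graphs}\label{sec:circle}

We begin with the lower bound of Theorem~\ref{thm:circle}, which is the case $k=1$ of the next lemma. The construction is that of~\cite[Lemma~3.1]{KRS}, with $k+1$ children per interval in place of two. With this change, the familiar halving argument for points on a line~\cite{ELRS} applies for every $k$.

\begin{lemma}\label{lem:lower}
For $k\ge1$ and $n\ge3$, there is a circle graph on at most $n$ vertices all of whose $k$-CF-colorings use more than $\log_{k+1}(n/3)$ colors.
\end{lemma}

\begin{proof}
Let $h=\lfloor\log_{k+1}(n/3)\rfloor$. Form a complete $(k+1)$-ary tree of intervals, of height $h$ and with root $[0,1]$, in which the children of an interval are disjoint and lie in its interior. For the midpoint $p$ of each leaf, add the interval $[p,3-p]$. There are fewer than $3(k+1)^h\le n$ intervals in all.

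The neighbors of a tree interval $T$ are the added intervals that start in $T$. So a leaf sees one color, and for any other $T$ the set $N(T)$ is the disjoint union of the neighborhoods of its $k+1$ children. Some color occurs in $N(T)$ between $1$ and $k$ times, so one of the children does not see it. Hence $T$ sees more colors than that child. By induction on the height, the root sees at least $h+1$ colors.
\end{proof}

For the upper bound, take as the root $R$ the interval with the leftmost left endpoint. We need a weak form of an observation of Gy\'arf\'as~\cite[Lemma~1]{Gy85}; see also~\cite[Claim~3.7]{KRS}.

\begin{claim}\label{cl:nest}
No interval $J\in S_i$ contains an interval of $S_{i-1}$.
\end{claim}

\begin{proof}
Suppose that $J$ contains $T_{i-1}\in S_{i-1}$, and take a path $T_{i-1},\dots,T_0=R$ with $T_j\in S_j$. Let $j\le i-2$. If $T_{j+1}\subset J$, then $T_j$ has an endpoint in $J$. It does not overlap $J$, being at least two layers away, so $T_j\subset J$. By induction $R\subset J$, contrary to the choice of $R$.
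\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:circle}]
By Lemma~\ref{lem:layers}, it suffices to show that $H(S_{i-1},S_i)$ is $2$-sparse. Given $K\subseteq S_{i-1}$, sort the $2|K|$ endpoints of its members. Join two different members in $G_K$ if they own consecutive endpoints. This gives at most $2|K|$ edges.

Suppose that $J\in S_i$ has two neighbors in $K$. Then $J$ contains two endpoints with different owners, and hence two \emph{consecutive} endpoints with different owners. By Claim~\ref{cl:nest} neither of these owners is contained in $J$, so both overlap $J$. They form an edge of $G_K$ inside $N(J)$.
\end{proof}

\paragraph{Algorithmic aspect.} Given the intervals, the coloring is found in polynomial time by breadth-first search, sorting and greedy selection. Here $G_K$ has maximum degree at most $4$, so any maximal independent set is large enough for Lemma~\ref{lem:peel}, and even Tur\'an's theorem is unnecessary.

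\subsection{CF-coloring of grounded L-shapes}\label{sec:L}

A grounded L-shape $u$ runs from its base $(b(u),0)$ down to $(b(u),-d(u))$, and then right to $(r(u),-d(u))$. We call $d(u)$ its \emph{depth}. We may assume that all the numbers $b(u),r(u)$ are distinct, and so are the depths. (Lengthen the horizontal parts slightly, separate equal bases by putting shallower shapes on the left, and break ties in depth by making shapes on the right deeper.) Two shapes then meet exactly when they can be named $u,v$ so that
\begin{equation}\label{eq:adj}
b(u)<b(v)<r(u)\qquad\text{and}\qquad d(u)<d(v).
\end{equation}
In this case $u$ is a \emph{left neighbor} of $v$, and $v$ is a \emph{right neighbor} of $u$. Together with the $x$-axis they enclose the \emph{box} $(b(u),b(v))\times(-d(u),0]$.

Take as the root $R$ the shape with the leftmost base. The analogue of Claim~\ref{cl:nest} is the following.

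\begin{claim}\label{cl:box}
The box of two intersecting shapes $J,J'\in S_i$ contains no shape of $S_{i-1}$.
\end{claim}

\begin{proof}
Suppose that it contains $T_{i-1}\in S_{i-1}$, and take a path $T_{i-1},\dots,T_0=R$ with $T_j\in S_j$. For $j\le i-2$ the shape $T_j$ avoids $J\cup J'$, so if it meets the box, it lies in the box. By induction $R$ lies in the box, contrary to the choice of $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:L}]
Replace each interval $[x,y]\subset(0,\infty)$ by the shape with $b=x$ and $r=d=y$. By~\eqref{eq:adj} this represents any circle graph, so Lemma~\ref{lem:lower} gives the lower bound.

For the upper bound we show that $H(S_{i-1},S_i)$ is $8$-sparse, and apply Lemma~\ref{lem:layers}. Fix $K\subseteq S_{i-1}$ with $|K|=m\ge1$. From now on, only neighbors in $K$ are counted. Call the $2m-1$ open intervals between consecutive numbers of $\{b(u),r(u):u\in K\}$ \emph{cells}. A shape $u\in K$ \emph{spans} the cells contained in $(b(u),r(u))$. If $J\in S_i$ has a left neighbor, then $b(J)$ lies in a cell, the \emph{cell of $J$}. The left neighbors of $J$ are the members of $K$ that span this cell and are shallower than $J$.

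As in~\cite{KRS}, we distinguish three cases for a shape $J\in S_i$ with at least two neighbors. They contribute at most $2m$, $2m$ and $4m$ edges to $G_K$.

\mn\emph{Case 1: at least two left neighbors.} For each cell, join the two shallowest members of $K$ that span it, if they exist. The pair chosen for the cell of $J$ lies in $N(J)$.

\mn\emph{Case 2: at least two right neighbors.} Order $K$ by the bases, and join each member to the nearest deeper member on each side, if there is one. Take two consecutive right neighbors of $J$. Every member of $K$ between them is shallower than $J$, and hence shallower than both. So the two are joined.

\mn\emph{Case 3: exactly one left and one right neighbor.} Join the two neighbors. For each pair that arises in this way, keep one such $J$ as its \emph{witness}. We must show that there are at most $4m$ witnesses.

Witnesses with the same cell have the same left neighbor, namely the shallowest shape spanning the cell. They therefore have different right neighbors. Let $J^*$ denote the deepest witness with the same cell as $J$. At most $2m$ witnesses satisfy $J=J^*$. Any other witness $J$, with right neighbor $w$, satisfies
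\begin{equation}\label{eq:under}
d(J)<d(w)<d(J^*).
\end{equation}
Indeed, the right neighbor $w^*$ of $J^*$ is based to the right of the cell, is deeper than $J$, and does not meet $J$. Hence $b(J^*)<b(w)<r(J)<b(w^*)<r(J^*)$. Since $w$ does not meet $J^*$, it is shallower than $J^*$.

It remains to show that each $w\in K$ is the right neighbor of at most two witnesses with $J\ne J^*$. Suppose that there are three. Their left neighbors are distinct, and so are their cells. Call them $J_1,J_2,J_3$ from left to right, and let $u$ be the left neighbor of $J_2$. We have $d(u)<d(J_2)<d(w)$, so by~\eqref{eq:under} the shape $u$ is shallower than $J_1^*$ and $J_3^*$. It is the left neighbor of neither, so it spans neither of their cells. As it spans the cell of $J_2$, we get
\[
b(J_1)<b(u)<r(u)<b(J_3^*)<b(w)<r(J_1).
\]
Since $u\neq w$, the shape $u$ is not a right neighbor of $J_1$, and thus
\[
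d(u)<d(J_1)<d(w)<d(J_3^*).
\]
These two chains show that $J_1$ meets $J_3^*$ and that $u$ lies in their box. This contradicts Claim~\ref{cl:box}.
\end{proof}

\section{CF-coloring of string graphs with a given chromatic number}\label{sec:string}

We let a maximal independent set supply the unique colors for all other vertices, and let those vertices supply the unique colors for it. This division was used for pseudo-discs by Keller and Smorodinsky~\cite{KS18}, and for $K_{1,k}$-free graphs by Bhyravarapu, Kalyanasundaram and Mathew~\cite{BKM}.

\begin{proof}[Proof of Theorem~\ref{thm:string}]
Partition $V=V(G)$ into independent sets $V_1,\dots,V_t$, and move vertices into $V_1$ until it is a maximal independent set. By Lemma~\ref{lem:planar}, both $H(V_j,V_1)$ and $H(V_1,V_j)$ are $3$-sparse for $j\ge2$. Taking unions of the graphs $G_K$ shows that $H(V_1,V\setminus V_1)$ is $3(t-1)$-sparse.

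Color $H(V_1,V\setminus V_1),H(V_2,V_1),\dots,H(V_t,V_1)$ by Lemma~\ref{lem:peel}, with $t$ disjoint palettes. A vertex outside $V_1$ has a neighbor in $V_1$, so it sees a color of the first palette exactly once. A non-isolated vertex of $V_1$ has a neighbor in some $V_j$, so it sees a color of the $j$th palette exactly once. The number of colors is at most
\[
(6t-5)\ln n+1+(t-1)(7\ln n+1)\le 13t\ln n+t. \qedhere
\]
\end{proof}

For tightness we combine the tree of Lemma~\ref{lem:lower} with the folklore device of placing a tiny string at each crossing (see~\cite[Section~4]{KRS}).

\begin{proposition}\label{prop:tight}
For $t\ge2$ and $n\ge4t^2$, some $t$-colorable intersection graph $G$ of at most $n$ segments has $\cf(G)\ge(t-1)\log_4\frac{n}{4t^2}$.
\end{proposition}

\begin{proof}
Let $h\ge0$ be the largest integer for which $M=(t-1)2^h$ satisfies $4M^2\le n$. Then $h+1>\log_4\frac{n}{4t^2}$. Take $t-1$ bundles of $2^h$ parallel lines each, in different directions and with no three lines concurrent. Through each crossing put a tiny segment that meets only the two crossing lines.

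Halve each bundle repeatedly, to get a binary tree of height $h$ whose nodes are blocks of consecutive lines. For each block add a segment that crosses exactly its lines. Far from the crossings the bundles occupy disjoint regions, so this can be done with all added segments pairwise disjoint. Finally, truncate the lines to long segments.

There are at most $M+\binom M2+2M\le n$ segments. The bundles and the set of added segments form $t$ independent sets. In a CF-coloring, each bundle carries at least $h+1$ colors, by the induction in Lemma~\ref{lem:lower} with $k=1$. The tiny segments prevent two bundles from sharing a color. Hence at least $(t-1)(h+1)$ colors are used.
\end{proof}

\section{Discussion}\label{sec:disc}

The layers cannot simply be omitted from Section~\ref{sec:main}. Take a set $K$ of disjoint intervals, and for each pair of them add an interval with one endpoint in each. Then $G_K$ must be complete, so the neighborhood hypergraphs of circle graphs are not $c$-sparse for any fixed $c$. Claim~\ref{cl:nest} excludes large configurations of this kind between consecutive layers.

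Keller, Rok and Smorodinsky~\cite{KRS} suggest that good bounds may hold for curves that all meet a fixed line, provided that each curve meets the line, and every other curve, a bounded number of times. The proof of Claim~\ref{cl:box} is topological and may be useful there. The counting in Section~\ref{sec:L}, however, relies on the axis-parallel geometry, and we do not settle their question.

\end{document}
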